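\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[breaklinks,colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\fd}{\mathcal F}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\mminus}{\smallsetminus}
\DeclareMathOperator{\Ext}{ext}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Existence and nonexistence of Ford domains]{Existence and nonexistence of Ford fundamental domains in symmetric spaces of rank one}
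\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ford fundamental domains, isometric spheres, rank one symmetric spaces, Garnett points, Schottky groups}
\subjclass[2020]{53C35, 22E40, 30F40}

\begin{abstract}
We prove that a discrete group of isometries of a rank one symmetric space of noncompact type, not fixing $\infty$, has an isometric (or Ford) fundamental domain if and only if each of its orbits contains a point of maximal height. This removes the other two hypotheses from a theorem of Pohl, and it yields a connected fundamental region in every such space. We also show that the remaining hypothesis cannot always be achieved by conjugation: every rank one space admits a discrete group with noncompact quotient whose Ford set has empty interior for every choice of the point at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the full isometry group of a Riemannian symmetric space $D$ of noncompact type and rank one, and fix a point $\infty$ on the geodesic boundary of $D$. By a \emph{fundamental region} for a subgroup $\Gamma$ of $G$ we mean an open set $Y\subseteq D$ such that the sets $\gamma Y$, $\gamma\in\Gamma$, are pairwise disjoint and the sets $\gamma\overline Y$ cover $D$. A connected fundamental region is a \emph{fundamental domain}.

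Suppose that $\Gamma$ differs from its stabilizer $\Gamma_\infty$ of $\infty$. Ford's construction starts from the exteriors $\Ext I(g)$ of the isometric spheres of $\Gamma$. Put
\[
\mathcal E:=\bigcap_{g\in\Gamma\mminus\Gamma_\infty}\Ext I(g),\qquad
\K:=\bigcap_{g\in\Gamma\mminus\Gamma_\infty}\overline{\Ext I(g)}.
\]
We call $\K$ the \emph{Ford set}. Given a fundamental region $\fd_\infty$ for $\Gamma_\infty$, Pohl \cite[Theorem~3.18]{Pohl} proved that $\fd_\infty\cap\mathcal E$ is a fundamental region for $\Gamma$ under three hypotheses:
\begin{itemize}
\item $\Gamma$ is of \emph{type} (F), that is, each orbit has a point of maximal height;
\item $\Gamma$ is of \emph{type} (O), that is, $\mathcal E=\K^\circ$;
\item $\overline{\fd_\infty}\cap\K=\overline{\fd_\infty\cap\mathcal E}$.
\end{itemize}
She obtained connectedness for real hyperbolic spaces, and for certain groups for which $\infty$ is an ordinary point with trivial stabilizer.

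In this article we show that the first hypothesis alone decides the matter (Theorem~\ref{main}). A discrete group is of type (F) if and only if its Ford set contains a fundamental region. In this case $\fd_\infty\cap\K^\circ$ is a fundamental region for every locally finite $\fd_\infty$, and it is a fundamental \emph{domain} for a suitable $\fd_\infty$. Moreover, $\K^\circ$ is an open cell. For groups of type (F), type (O) turns out to be equivalent to the local finiteness of the tiling by Ford sets (Proposition~\ref{locfin}). In every rank one space there is a group of type (F) which is not of type (O) (Proposition~\ref{example}), so the class of groups covered is strictly enlarged.

Outside of real hyperbolic spaces the exteriors of isometric spheres are not geodesically convex. Our substitute is Lemma~\ref{arc}, which joins any two points by an explicit arc of a parabola. This arc stays outside of \emph{every} isometric sphere which has both points in its exterior. The argument does not use the classification of symmetric spaces.

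Type (F) depends on the choice of $\infty$. It fails at horospherical limit points, and hence everywhere if $\Gamma$ is cocompact. It holds at almost every other point (Proposition~\ref{ae}). The strongest existence statement one could hope for is therefore that every discrete group with noncompact quotient has a conjugate with a Ford fundamental domain. We disprove this in every rank one space. Theorem~\ref{nonexist} provides a discrete free group such that the Ford sets of \emph{all} its conjugates have empty interior. In real hyperbolic $3$-space there is even a finitely generated group with noncompact quotient and no conjugate of type (F) (Proposition~\ref{surface}).

For real hyperbolic spaces, fundamental regions based at limit points go back to Beardon and Nicholls \cite{BN,Ni84}. Section~\ref{sec_lit} discusses their work and the other sources on which we draw.

The closure and the interior of a set $U$ are written $\overline U$ and $U^\circ$. A fundamental region is called \emph{locally finite} if the family of its translates is locally finite. The Riemannian distance on $D$ is $d$, and $\partial D$ is the geodesic boundary. Statements of \cite{Pohl} are numbered as in the arXiv version.

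\section{The model $D$ and isometric spheres}\label{sec_model}

We recall the model of \cite{CDKR} in the form given in \cite[Sections~2 and~3]{Pohl}. Let $\mf n=\mf z\oplus\mf v$ be a nontrivial $H$-type algebra with $J^2$-condition, and let $C:=\R\oplus\mf z$. For $\zeta\in C$ the two components are $\Rea\zeta$ and $\Ima\zeta$. We put $\overline\zeta:=\Rea\zeta-\Ima\zeta$ and $\zeta^{-1}:=|\zeta|^{-2}\overline\zeta$. There are $\R$-bilinear maps $C\times\mf v\to\mf v$, $(\zeta,v)\mapsto\zeta v$, and $\beta\colon\mf v\times\mf v\to C$ with
\[
|\zeta v|=|\zeta||v|,\qquad \Rea\beta(v,u)=\langle v,u\rangle,\qquad |\beta(v,u)|\le|v||u|.
\]
The \emph{height} of $z=(\zeta,v)$ is $\height(z):=\Rea\zeta-\frac14|v|^2$, and
\[
D=\{z\in C\times\mf v\mid \height(z)>0\}.
\]
We write $\pr(z):=(\Ima\zeta,v)\in\mf n$, and $z+s:=(\zeta+s,v)$ for $s\in\R$. The map $(\height,\pr)$ is a homeomorphism from $D$ onto $\R^+\times\mf n$. The fibers of $\pr$, called \emph{vertical lines}, are the geodesics ending in $\infty$. The function $-\log\height$ is a Busemann function. Thus the gradient of $\log\height$ is the upward unit vector field.

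We have $G=MAN\cup N\sigma MAN$ and $G_\infty=MAN$. Here $M$ acts by orthogonal maps of $\mf z$ and of $\mf v$, and the elements $a_t\in A$, $n_{(Z,X)}\in N$ and $\sigma$ act by
\begin{gather*}
a_t(\zeta,v)=(t\zeta,t^{1/2}v),\qquad \sigma(\zeta,v)=(\zeta^{-1},-\zeta^{-1}v),\\
n_{(Z,X)}(\zeta,v)=\big(\zeta+\tfrac14|X|^2+Z+\tfrac12\beta(v,X),\,v+X\big).
\end{gather*}
Hence $a_t$ multiplies heights by $t$. The group $MN$ preserves heights and acts on $\mf n$ by affine maps.

For $g=n_1\sigma ma_tn_{(Z,X)}\in G\mminus G_\infty$ consider the affine map
\[
A_g(\zeta,v):=\zeta+\tfrac14|X|^2+Z+\tfrac12\beta(v,X).
\]
Then (see \cite[Lemmas~3.10 and~3.17]{Pohl})
\begin{equation}\label{heights}
\height(gz)=\frac{\height(z)}{t|A_g(z)|^2},\qquad \Rea A_g(z)=\height(z)+\tfrac14|v+X|^2.
\end{equation}
The \emph{isometric sphere} of $g$ is $I(g)=\{t|A_g|^2=1\}$. Its exterior is $\Ext I(g)=\{t|A_g|^2>1\}$, with closure $\{t|A_g|^2\ge1\}$. Since $A_g(z+s)=A_g(z)+s$ and $\Rea A_g>0$, we obtain:
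\begin{equation}\label{mono}
\height(gz)/\height(z)\ \text{ decreases strictly as $z$ moves up a vertical line.}
\end{equation}

Let $\Gamma$ be a subgroup of $G$ with $\Gamma\neq\Gamma_\infty$. If some $a\in\Gamma_\infty$ changes heights, then $\height(a^kgz)$, $k\in\Z$, is unbounded for all $g\in\Gamma\mminus\Gamma_\infty$ and $z\in D$, and so $\K=\emptyset$. Otherwise $\Gamma_\infty\subseteq MN$. In both cases
\begin{equation}\label{Khighest}
\K=\{z\in D\mid \height(\gamma z)\le\height(z)\text{ for all }\gamma\in\Gamma\}.
\end{equation}
Therefore $\K$ is $\Gamma_\infty$-invariant, and $\Gamma$ is of type (F) if and only if $\Gamma\K=D$. From \eqref{heights} and \eqref{mono} we get
\begin{equation}\label{inclusions}
\K+s\subseteq\mathcal E\quad(s>0),\qquad \K^\circ\subseteq\mathcal E\subseteq\K,\qquad g\mathcal E\cap\K=\emptyset\quad(g\in\Gamma\mminus\Gamma_\infty).
\end{equation}

\begin{remark}
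In \cite{Pohl}, type (F) refers to the group generated by $\Gamma\mminus\Gamma_\infty$, which equals $\Gamma$. Type (O) is defined there by equating $\mathcal E$ with the complement of the closure of the union of the interiors of the isometric spheres. This complement is $\K^\circ$. So both notions agree with those of the introduction.
\end{remark}

\section{Isometric fundamental domains}

Throughout this section $\Gamma$ is a subgroup of $G$ with $\Gamma\ne\Gamma_\infty$. We first determine the shape of $\K$, then adapt a fundamental domain for $\Gamma_\infty$ to it, and then combine the two.

\subsection{The shape of the Ford set}

The point of the following lemma is that $c$ does not depend on $g$.

\begin{lemma}\label{arc}
For each compact set $L\subseteq D$ there is $c>0$ with the following property. For all $z_0,z_1\in L$ and $\lambda\in[0,1]$ the point
\[
[z_0,z_1]_\lambda:=\big((1-\lambda)z_0+\lambda z_1\big)+c\lambda(1-\lambda)
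\]
lies in $D$, and for every $g\in G\mminus G_\infty$ we have
\[
\big|A_g([z_0,z_1]_\lambda)\big|^2\ge(1-\lambda)|A_g(z_0)|^2+\lambda|A_g(z_1)|^2.
\]
\end{lemma}

\begin{proof}
Write $z_k=(\zeta_k,v_k)$ and $w:=(1-\lambda)z_0+\lambda z_1=(\eta,u)$. The height is a concave function, so $\height(w)\ge h:=\min_L\height>0$. Choose $a,b>0$, depending only on $L$, such that $|v_1-v_0|\le b$ and $|\zeta_1-\zeta_0|+\frac12b|u|\le a$. Put $c:=\max(a^2/h,b^2)$. The difference $\Delta:=A_g(z_1)-A_g(z_0)$ equals
\[
\zeta_1-\zeta_0-\tfrac12\beta(v_1-v_0,u)+\tfrac12\beta(v_1-v_0,u+X).
\]
Hence $|\Delta|\le a+\frac12b|u+X|$, and \eqref{heights} gives
\[
|\Delta|^2\le2a^2+\tfrac12b^2|u+X|^2\le2c\Rea A_g(w).
\]
As $A_g$ is affine,
\[
|A_g(w)|^2=(1-\lambda)|A_g(z_0)|^2+\lambda|A_g(z_1)|^2-\lambda(1-\lambda)|\Delta|^2.
\]
For $s=c\lambda(1-\lambda)$ we have
\[
|A_g(w+s)|^2\ge|A_g(w)|^2+2s\Rea A_g(w)\ge|A_g(w)|^2+\lambda(1-\lambda)|\Delta|^2.
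\]
The last two displays prove the claim.
\end{proof}

\begin{proposition}\label{shape}
The set $\K$ is path connected, and $P:=\pr(\K)$ is convex. If $\K^\circ\ne\emptyset$, then $\K$ is the closure of $\K^\circ$, and there is a continuous function $\varphi\colon P^\circ\to[0,\infty)$ such that
\[
\K^\circ=\{z\in D\mid \pr(z)\in P^\circ,\ \height(z)>\varphi(\pr(z))\}.
\]
In particular, $\K^\circ$ is then homeomorphic to $\R^{\dim D}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{arc}, two points $z_0,z_1\in\K$ are joined in $\K$ by the arc $[z_0,z_1]_\lambda$. It projects to the segment from $\pr(z_0)$ to $\pr(z_1)$. This proves the first assertion.

Let $z\in\K$ and $w\in\K^\circ$. Apply Lemma~\ref{arc} to a compact set containing $z$ and a neighborhood of $w$. For $0<\lambda\le1$ the map $w'\mapsto[z,w']_\lambda$ is open, so
\begin{equation}\label{interiorarc}
[z,w]_\lambda\in\K^\circ\qquad(0<\lambda\le1).
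\end{equation}
Letting $\lambda\to0$ shows that $\K$ is the closure of $\K^\circ$.

Now let $p\in P^\circ$. Choose $z_0,\dots,z_m\in\K$ whose projections span a simplex with $p$ in its interior. Put $L_0:=\{z_0\}$ and
\[
L_k:=\{[w,z_k]_\lambda\mid w\in L_{k-1},\ 0\le\lambda\le1\},
\]
with the constant belonging to $L_{k-1}\cup\{z_k\}$. Then $L_m$ is a compact subset of $\K$ which projects onto the simplex. By \eqref{inclusions}, all sufficiently high points over the simplex lie in $\K$. Thus there is $w\in\K^\circ$ with $\pr(w)=p$. If $z\in\K$ and $\pr(z)=p$, then the points in \eqref{interiorarc} lie over $p$ and converge to $z$. Since $\K^\circ+s\subseteq\K^\circ$ for $s>0$, every point vertically above $z$ lies in $\K^\circ$.

The formula for $\K^\circ$ follows with $\varphi(p):=\inf\{\height(z)\mid z\in\K,\ \pr(z)=p\}$. This function is upper semicontinuous because $\K^\circ$ is open, and lower semicontinuous because $\K$ is closed. Hence $\K^\circ$ is homeomorphic to $P^\circ\times\R^+$.
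\end{proof}

\subsection{Fundamental domains for the stabilizer}

The intersection of $P^\circ$ with an arbitrary fundamental domain for $\Gamma_\infty$ in $\mf n$ need not be connected. We therefore build one which is adapted to $P^\circ$.

\begin{lemma}\label{affine}
Let $\Sigma$ be a group of affine transformations of $\R^m$ which acts properly discontinuously, and let $U$ be a nonempty, open, convex, $\Sigma$-invariant set. Then $\Sigma$ has a locally finite fundamental domain $E$ in $\R^m$ such that $E\cap U$ is connected.
\end{lemma}

\begin{proof}
We first construct a tiling. The stabilizer $\Sigma_x$ of a point $x$ is finite, so it preserves a Euclidean structure with origin $x$. Take a compact convex $\Sigma_x$-invariant polytope which is a neighborhood of $x$ and is disjoint from its translates under $\Sigma\mminus\Sigma_x$. Intersect it with a closed Dirichlet cone of $\Sigma_x$. The result is a polytope whose $\Sigma$-translates have disjoint interiors and cover a neighborhood of $x$. These polytopes can be taken arbitrarily small, and the orbit space is locally compact and $\sigma$-compact. Hence we can select at most countably many of them, $Q_1,Q_2,\dots$, whose translates form a locally finite cover of $\R^m$.

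Only finitely many translates of $Q_1,\dots,Q_{i-1}$ meet $Q_i$. Cut $Q_i^\circ$ along all their facet hyperplanes, and keep the open pieces which lie in none of these translates. We call the pieces kept, and their translates, \emph{tiles}. The tiles are pairwise disjoint open convex polytopes. They form a locally finite family, their closures cover $\R^m$, and $\Sigma$ permutes them freely.

A \emph{bridge} between distinct tiles $T,T'$ is an open convex set which is divided by a hyperplane into a nonempty half contained in $T$ and a nonempty half contained in $T'$. Let $\mathcal G$ be the graph whose vertices are the tiles, two of them being adjacent if there is a bridge between them. Let $\mathcal G_U$ be the subgraph given by the tiles meeting $U$ and the bridges contained in $U$. Both graphs are $\Sigma$-invariant. They are also connected. Indeed, a generic segment between two tiles avoids all intersections of two distinct facet hyperplanes, so it passes from tile to tile through bridges, and $U$ is convex.

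Choose a subtree $\mathcal T_U$ of $\mathcal G_U$ which is maximal among the subtrees with pairwise inequivalent vertices. Enlarge it to a subtree $\mathcal T$ of $\mathcal G$ which is maximal in the same sense. By connectedness, $\mathcal T_U$ contains exactly one tile from each orbit of tiles meeting $U$, and $\mathcal T$ contains exactly one tile from each orbit. Let $E$ be the union of the tiles of $\mathcal T$ and of one bridge for each edge of $\mathcal T$. For the edges of $\mathcal T_U$ the bridges are chosen in $U$.

The set $E$ is open and connected. It meets only tiles of $\mathcal T$ and lies in the union of their closures. Hence its translates are locally finite and their closures cover $\R^m$. They are disjoint, since a nonempty open set meets some tile. Finally, the bridge of an edge outside $\mathcal T_U$ has one half in a tile which misses $U$, so its intersection with the open set $U$ lies in the other half. Thus $E\cap U$ is the union of the convex sets $T\cap U$, $T\in\mathcal T_U$, and of the bridges of $\mathcal T_U$. This union is connected.
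\end{proof}

\subsection{Fundamental regions and domains}

A group which has a fundamental region is discrete, so the assumption of discreteness in the next theorem loses nothing.

\begin{theorem}\label{main}
Let $\Gamma$ be a discrete subgroup of $G$ with $\Gamma\ne\Gamma_\infty$. The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\Gamma$ is of type {\rm(F)}.
\item $\K$ contains a fundamental region for $\Gamma$.
\item For each locally finite fundamental region $\fd_\infty$ for $\Gamma_\infty$, the set $\fd_\infty\cap\K^\circ$ is a fundamental region for $\Gamma$.
\item There is a locally finite fundamental domain $\fd_\infty$ for $\Gamma_\infty$ such that $\fd_\infty\cap\K^\circ$ is a fundamental domain for $\Gamma$.
\end{enumerate}
If they hold, then $\K^\circ$ is homeomorphic to $\R^{\dim D}$ and its closure is $\K$.
\end{theorem}

\begin{proof}
Clearly (iv) implies (ii). So does (iii), as we may take a Dirichlet domain for $\fd_\infty$. Since $\K$ is closed, (ii) gives $\Gamma\K=D$, which is (i).

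Suppose that (i) holds. The countably many closed sets $\gamma\K$ cover $D$, so $\K^\circ\neq\emptyset$ by Baire's theorem. Proposition~\ref{shape} now gives the last assertion. Moreover, $\Gamma_\infty\subseteq MN$.

Let $\fd_\infty$ be as in (iii), and put $\fd:=\fd_\infty\cap\K^\circ$. This set is open. It is disjoint from $\gamma\fd$ for $\gamma\in\Gamma_\infty\mminus\{\id\}$ by the choice of $\fd_\infty$, and for $\gamma\in\Gamma\mminus\Gamma_\infty$ by \eqref{inclusions}. Let $z\in\K$. Since $\Gamma_\infty\fd_\infty$ is dense in $D$ and $\K^\circ$ is dense in $\K$, the point $z$ is the limit of a sequence in $\K^\circ\cap\Gamma_\infty\fd_\infty$. By local finiteness, a subsequence lies in $\K^\circ\cap\gamma\fd_\infty=\gamma\fd$ for a single $\gamma\in\Gamma_\infty$. Hence $\K=\Gamma_\infty\overline\fd$ and $D=\Gamma\overline\fd$. This proves (iii).

The group $\Gamma_\infty$ acts trivially on the first factor of $D\cong\R^+\times\mf n$. So its affine action on $\mf n$ is faithful and properly discontinuous, and it preserves $P^\circ$. Let $E$ be given by Lemma~\ref{affine} for $U=P^\circ$. Then $\fd_\infty:=\pr^{-1}(E)$ is a locally finite fundamental domain for $\Gamma_\infty$. By Proposition~\ref{shape}, $\fd_\infty\cap\K^\circ$ is homeomorphic to $(E\cap P^\circ)\times\R^+$, which is connected. Together with (iii) this proves (iv).
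\end{proof}

\begin{remark}
Local finiteness of $\fd_\infty$ was used only to show that $\K=\Gamma_\infty\overline\fd$. This equality also follows at once from the condition $\overline{\fd_\infty}\cap\K=\overline{\fd_\infty\cap\K^\circ}$. For groups of type (O), that variant of (iii) is \cite[Theorem~3.18]{Pohl}.
\end{remark}

\subsection{Groups of type (O)}

\begin{proposition}\label{locfin}
Let $\Gamma$ be discrete and of type {\rm(F)}. Then $\Gamma$ is of type {\rm(O)} if and only if the family $(\gamma\K)_{\gamma\in\Gamma/\Gamma_\infty}$ is locally finite.
\end{proposition}

\begin{proof}
Suppose that the family is locally finite. By \eqref{inclusions}, a point $z\in\mathcal E$ lies in no member other than $\K$. The members are closed and cover $D$, so $z\in\K^\circ$.

Conversely, let $\mathcal E=\K^\circ$. Assume that there are pairwise distinct cosets $\gamma_n\Gamma_\infty$ and a convergent sequence of points $w_n\in\gamma_n\K$. The function
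\[
u(z):=\max_{\gamma\in\Gamma}\log\height(\gamma z)
\]
is $\Gamma$-invariant and $1$-Lipschitz. The unit speed ray $r_n$ from $w_n$ to $\gamma_n\infty$ lies in $\gamma_n\K$, so $u(r_n(t))=u(w_n)+t$. After passing to a subsequence, the $r_n$ converge to a ray $r$ with $u(r(t))=u(r(0))+t$.

Translating by an element of $\Gamma$, we may assume that $r(1)\in\K$. Then $\log\height(r(t))\le u(r(0))+t$, with equality at $t=1$. Thus $\log\height\circ\, r$ has derivative $1$ at $t=1$, and $r$ runs vertically upward. By \eqref{inclusions}, $r(2)\in\mathcal E=\K^\circ$. So $\gamma_n\K$ meets $\mathcal E$ for all large $n$, which forces $\gamma_n\in\Gamma_\infty$. This is a contradiction.
\end{proof}

\begin{proposition}\label{example}
For every $D$ there is a discrete subgroup $\Gamma\neq\Gamma_\infty$ of $G$ which is of type {\rm(F)} but not of type {\rm(O)}.
\end{proposition}

\begin{proof}
We may assume that $\mf z\ne\{0\}$. Indeed, if $\mf z=\{0\}$, then $D$ is a real hyperbolic space and also has a model with $\mf v=\{0\}$. The change of model replaces the height by a positive power of it and does not affect $\K$ or $\mathcal E$.

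Fix a unit vector $\ii\in\mf z$. For $t\in\R$ put $n_t:=n_{(t\ii,0)}$ and
\[
h_t(z):=\height(\sigma n_{-t}z)=\frac{\height(z)}{|\zeta-t\ii|^2},\qquad z=(\zeta,v).
\]
Consider the closed set $T:=\Z+\{1-2^{-k}\mid k\ge0\}\subseteq\R$. For each component $J=(m-r,m+r)$ of $\R\mminus T$ let
\[
q_J:=n_ma_{r^2}\sigma n_{-m},\qquad B_J:=\{z\in D\mid |\zeta-m\ii|<r\}.
\]
Note that $r\le\frac14$, and that $\overline{B_J}\cap B_{J'}=\emptyset$ for $J\neq J'$. The involution $q_J$ replaces $\omega:=\zeta-m\ii$ by $r^2\omega^{-1}$ and multiplies the height by $r^2/|\omega|^2$. In particular, it maps $D\mminus B_J$ onto $\overline{B_J}$. Expanding squares gives $|r^2\omega^{-1}\mp r\ii|=r|\omega\pm r\ii|/|\omega|$, and hence
\begin{equation}\label{swap}
h_{m\pm r}\circ q_J=h_{m\mp r}.
\end{equation}

Let $\Gamma'$ be generated by $n_1$ and all $q_J$. Its elements have the form $q_{J_k}\cdots q_{J_1}n_l$ with $l\in\Z$ and consecutive intervals distinct. If $k\geq1$, such an element maps $\Pi:=D\mminus\bigcup_JB_J$ into $\overline{B_{J_k}}$. So the open set $\{\Rea\zeta>\frac14,\ 0<\langle\zeta,\ii\rangle<1\}$ has disjoint translates, and $\Gamma'$ is discrete.

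Every orbit meets $\Pi$. Otherwise we could raise the height of a point $z_0$ indefinitely often by applying suitable $q_J$. After translation by powers of $n_1$, this would give infinitely many points of one orbit in the compact set $\{\height\ge\height(z_0),\ |\zeta|\le2\}$.

Let $f:=\max_{t\in T}h_t$. The maximum is attained exactly at the points of $T$ nearest to $\langle\zeta,\ii\rangle$, and $f$ is $n_1$-invariant. If $z\notin B_J$, then $q_Jz\in\overline{B_J}$, and \eqref{swap} yields
\[
f(q_Jz)=\max_\pm h_{m\pm r}(q_Jz)=\max_\pm h_{m\mp r}(z)\le f(z).
\]
By induction, $f(\gamma z)\le f(z)$ for all $z\in\Pi$ and $\gamma\in\Gamma'$. By \eqref{swap} and $h_{t+1}=h_t\circ n_{-1}$, each $h_t$ with $t\in T$ equals $h_0\circ\gamma$ for some $\gamma\in\Gamma'$. Consequently
\[
\max_{\gamma\in\Gamma'}h_0(\gamma z)=f(z)\qquad(z\in\Pi).
\]
As $h_0=\height\circ\,\sigma$, the group $\Gamma:=\sigma\Gamma'\sigma$ is of type (F). It differs from $\Gamma_\infty$ because $n_1$ moves $\sigma\infty=0$.

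For $y>0$ and $t\in T$ the point $(y+t\ii,0)$ lies in $\Pi$, and there $h_t>h_{t'}$ for all $t'\in T\mminus\{t\}$. So $\sigma(y+t\ii,0)$ belongs to the Ford set of $\Gamma$ if and only if $t=0$. The case $t=0$ and \eqref{inclusions} show that $(1,0)\in\mathcal E$. The case $t=-2^{-k}$, $k\to\infty$, shows that $(1,0)\notin\K^\circ$.
\end{proof}

\section{Dependence on the point at infinity}

For $\xi=k\infty\in\partial D$, $k\in G$, put $\height_\xi:=\height\circ\,k^{-1}$. This function depends on $k$ only through a positive factor. Let
\[
\K_\xi(\Gamma):=\{z\in D\mid\height_\xi(\gamma z)\le\height_\xi(z)\text{ for all }\gamma\in\Gamma\}.
\]
If $\Gamma$ does not fix $\xi$, then by \eqref{Khighest} this is the image under $k$ of the Ford set of $k^{-1}\Gamma k$. We say that $\Gamma$ is of type (F) or (O) \emph{at $\xi$} if $k^{-1}\Gamma k$ is of that type. The point $\xi$ is \emph{horospherical} if $\height_\xi$ is unbounded on one, and hence on each, $\Gamma$-orbit. In this case $\K_\xi(\Gamma)=\emptyset$.

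\subsection{Visual metrics}

Fix $z\in D$, and for $g\in G$ and $\xi\in\partial D$ put
\[
j(g,\xi)=j_z(g,\xi):=\big(\height_\xi(g^{-1}z)/\height_\xi(z)\big)^{1/4}.
\]
This is real analytic in $\xi$ and satisfies $j(gh,\xi)=j(g,h\xi)j(h,\xi)$. The curvature of $D$ is at most $-\frac14$. So, by \cite{Bourdon}, the Gromov product at $z$ defines a metric $\delta(\xi,\eta):=\exp(-\frac12(\xi|\eta)_z)$ on the sphere $\partial D$. We have $\delta\le1$, with equality for the endpoints of a geodesic through $z$, and
\begin{equation}\label{conformal}
\delta(g\xi,g\eta)=j(g,\xi)\,j(g,\eta)\,\delta(\xi,\eta).
\end{equation}

Let $B(x,r)$ denote the open $\delta$-ball, and let $\mu$ be the $G_z$-invariant probability measure on $\partial D$. Then $\nu(r):=\mu(B(x,r))$ does not depend on $x$. It is well known that $\nu(r)\asymp r^{\dim\mf v+2\dim\mf z}$ for $r\le1$. We fix $\kappa>1$ such that $\nu(2r)\le\kappa\nu(r)$ for all $r>0$.

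\begin{definition}
An isometry $g$ with $gz\neq z$ has \emph{data} $(x,y,\eps)$ if $x$ and $y$ are the endpoints of the rays from $z$ through $g^{-1}z$ and $gz$, respectively, and $\eps=\exp(-\frac14d(z,gz))$.
\end{definition}

Then $g^{-1}$ has data $(y,x,\eps)$. Since $G$ is transitive on unit tangent vectors, every triple with $0<\eps<1$ occurs.

\begin{lemma}\label{estimates}
If $g$ has data $(x,y,\eps)$, then for all $\xi\in\partial D$,
\[
\frac{\eps}{\delta(\xi,x)+\eps^2}\le j(g,\xi)\le\frac{\eps}{\delta(\xi,x)},\qquad
\delta(g\xi,y)\le\frac{\eps^2}{\delta(\xi,x)}.
\]
\end{lemma}

\begin{proof}
Let $\hat x,\hat y$ be opposite to $x,y$ as seen from $z$. Then $gx=\hat y$, $g\hat x=y$, $j(g,x)=\eps^{-1}$ and $j(g,\hat x)=\eps$. By \eqref{conformal},
\[
\delta(g\xi,\hat y)=\eps^{-1}j(g,\xi)\delta(\xi,x),\qquad \delta(g\xi,y)\le\eps j(g,\xi).
\]
The claims follow from $\delta(g\xi,\hat y)\le1\le\delta(g\xi,\hat y)+\delta(g\xi,y)$.
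\end{proof}

The proof of the next proposition adapts the density argument of Sullivan \cite{Sullivan}.

\begin{proposition}\label{ae}
A discrete group $\Gamma$ is of type {\rm(F)} and of type {\rm(O)} at $\mu$-almost every point which is not horospherical.
\end{proposition}

\begin{proof}
The points which are not horospherical form the union of the closed sets $E_T:=\{\xi\mid\sup_\gamma j(\gamma,\xi)\le T\}$, $T=1,2,\dots$. Let $\xi\in E_T$, and suppose that $j(\gamma_n,\xi)\ge c>0$ for pairwise distinct $\gamma_n\in\Gamma$, with data $(x_n,y_n,\eps_n)$. Then $\eps_n\to0$. By Lemma~\ref{estimates} we have $\delta(\xi,x_n)\le\eps_n/c$, and for large $n$ the ball $B(x_n,\eps_n/(2T))$ misses $E_T$. So $\xi$ is not a density point of $E_T$.

The Lebesgue density theorem holds for doubling measures \cite[Chapter~1]{Heinonen}. Hence for almost every $\xi\in E_T$ we have $\height_\xi(\gamma w)\to0$ as $\gamma$ leaves the finite subsets of $\Gamma$. This convergence is locally uniform in $w\in D$. Therefore maximal heights are attained and the intersection of the exteriors is open.
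\end{proof}

\subsection{Schottky groups}

We use the term \emph{Schottky group} for a nontrivial convex cocompact subgroup $\Gamma$ of $G$ which is a free group. Its nontrivial elements are loxodromic. Its limit set is totally disconnected and consists of conical, hence horospherical, points. On the complement $\Omega\ne\emptyset$ of the limit set, $\Gamma$ acts freely and properly discontinuously. Put
\begin{align*}
Y&=Y_z(\Gamma):=\{\xi\mid j(\gamma,\xi)\le1\text{ for all }\gamma\in\Gamma\}=\{\xi\mid z\in\K_\xi(\Gamma)\},\\
Y'&=Y'_z(\Gamma):=\{\xi\mid j(\gamma,\xi)<1\text{ for all }\gamma\in\Gamma\mminus\{\id\}\}.
\end{align*}

\begin{lemma}\label{basic}
Let $\Gamma$ be a Schottky group.
\begin{enumerate}[{\rm(i)}]
\item $Y$ is a compact subset of $\Omega$, the set $Y'$ is open and nonempty, and $\mu(Y\mminus Y')=0$.
\item If $\xi$ and $\gamma\xi$ lie in $Y$, then $j(\gamma,\xi)=1$. In particular, $\gamma Y'\cap Y=\emptyset$ for $\gamma\ne\id$.
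\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from $j(\gamma^{-1},\gamma\xi)j(\gamma,\xi)=1$. The set $Y$ is closed and contains no horospherical point, so $Y\subseteq\Omega$. The first entries of the data of the elements of $\Gamma$ accumulate only in the limit set. So, by Lemma~\ref{estimates}, $j(\gamma,\cdot)\to0$ uniformly on compact subsets of $\Omega$ as $\gamma$ leaves the finite subsets of $\Gamma$. Hence $Y'$ is open. Moreover, for $\xi\in\Omega$ some $\gamma$ maximizes $j(\gamma,\xi)$, and then $\gamma\xi\in Y$. Thus $\Gamma Y=\Omega$ and $\mu(Y)>0$. For $\gamma\ne\id$ the analytic function $j(\gamma,\cdot)$ is not constant, so it equals $1$ only on a null set. This gives $\mu(Y\mminus Y')=0$ and $Y'\neq\emptyset$.
\end{proof}

We need the Klein combination theorem in the following form, which is the rank one case of the main theorem of \cite{DK}. \emph{Let $\Gamma_1,\Gamma_2$ be convex cocompact subgroups of $G$. Let $A_1,A_2\subseteq\partial D$ be disjoint compact sets with nonempty interiors such that $\gamma_1A_2\subseteq A_1^\circ$ and $\gamma_2A_1\subseteq A_2^\circ$ for all nontrivial $\gamma_i\in\Gamma_i$. Then $\Gamma_1$ and $\Gamma_2$ generate their free product, and this group is convex cocompact.}

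\begin{lemma}\label{combine}
Let $\Gamma$ be a Schottky group, and let $s_1,\dots,s_m\in G$. Suppose that to each letter $s\in\{s_1^{\pm1},\dots,s_m^{\pm1}\}$ there is assigned an open set $U_s\subseteq\partial D$ and a compact set $L_s\subseteq U_s$ such that
\begin{itemize}
\item the sets $\gamma U_s$ are pairwise disjoint, as $\gamma$ runs through $\Gamma$ and $s$ through the letters;
\item $s(\partial D\mminus U_s)\subseteq L_{s^{-1}}$ for each letter $s$.
\end{itemize}
Then $\langle\Gamma,s_1,\dots,s_m\rangle$ is a Schottky group. It is the free product of $\Gamma$ and the free group on $s_1,\dots,s_m$.
\end{lemma}

\begin{proof}
Let $U:=\bigcup U_s$ and $L:=\bigcup L_s$. The classical ping-pong construction shows that $\Gamma_2:=\langle s_1,\dots,s_m\rangle$ is free on these generators and convex cocompact, and that its nontrivial elements map $\partial D\mminus U$ into $L$. Apply the combination theorem with $\Gamma_1=\Gamma$, with $A_1=\partial D\mminus U$, and with a compact neighborhood $A_2$ of $L$ in $U$.
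\end{proof}

A Schottky group which contains $\Gamma$ as a free factor will be called an \emph{extension} of $\Gamma$.

\subsection{A group without isometric fundamental regions}

Our aim is to force $Y$ into a prescribed open set $V$ by adding generators. We first make the measure of $Y\mminus V$ small. Then $V$ has enough room to absorb all of $Y\mminus V$. A set is called \emph{$r$-separated} if its points have mutual distances at least $r$.

\begin{lemma}\label{thin}
Let $\Gamma$ be a Schottky group, and let $V\subseteq Y'_z(\Gamma)$ be open with $\mu(\overline V\mminus V)=0$. For each $\theta>0$ there is an extension $\Gamma_1$ of $\Gamma$ such that $V\subseteq Y'_z(\Gamma_1)$ and $\mu(Y_z(\Gamma_1)\mminus V)<\theta$.
\end{lemma}

\begin{proof}
It suffices to reduce $\mu(Y\mminus V)$ by the factor $1-\frac14\kappa^{-3}$ while keeping $V$ in $Y'$, since this step can be repeated. The open set $O:=Y'\mminus\overline V$ has the same measure as $Y\mminus V$, and we may assume that this measure is positive.

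Choose a compact set $L\subseteq O$ with $\mu(L)\ge\frac12\mu(O)$. For small $\eps\le\frac12$, a maximal $4\eps$-separated subset of $L$ has at least $\mu(L)/\nu(4\eps)\geq2$ elements. After discarding at most one of them, we have an even number $m$ of points with $m\nu(4\eps)\ge\frac14\mu(O)$. The balls of radius $2\eps$ about these points are disjoint, and they lie in $O$ if $\eps$ is small. By Lemma~\ref{basic}(ii), all their $\Gamma$-translates are disjoint.

Group the points into pairs. For each pair $(x,y)$ choose $s$ with data $(x,y,\eps)$, and put $U_s:=B(x,2\eps)$ and $U_{s^{-1}}:=B(y,2\eps)$. By Lemma~\ref{estimates}, the hypotheses of Lemma~\ref{combine} hold, the $L_s$ being the concentric closed balls of radius $\eps/2$. Let $\Gamma_1$ be the resulting extension. Lemma~\ref{estimates} also shows, for each letter $s$, that $j(s,\cdot)\le\frac12$ outside $U_s$ and that $j(s,\cdot)>1$ on the concentric open ball of radius $\eps/2$. Hence
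\[
\mu(Y_z(\Gamma_1)\mminus V)\le\mu(O)-m\nu(\eps/2)\le(1-\tfrac14\kappa^{-3})\mu(O).
\]

It remains to show that $V\subseteq Y'_z(\Gamma_1)$. Let $\xi_0\in V$. Write a nontrivial element of $\Gamma_1$ as a reduced word $g_n\cdots g_1$, where each $g_i$ is a letter or a nontrivial element of $\Gamma$. Put $\xi_i:=g_i\xi_{i-1}$. Induction on $i$ gives the following two statements.
\begin{itemize}
\item If $g_i$ is a letter $s$, then $\xi_{i-1}\notin U_s$ and $\xi_i\in U_{s^{-1}}\subseteq Y'_z(\Gamma)$.
\item If $g_i\in\Gamma$, then $\xi_{i-1}\in Y'_z(\Gamma)$ and $\xi_i\notin Y_z(\Gamma)$. So $\xi_i$ lies in no $U_s$.
\end{itemize}
In both cases $j(g_i,\xi_{i-1})<1$. The cocycle relation gives $j(g_n\cdots g_1,\xi_0)<1$.
\end{proof}

\begin{proposition}\label{shrink}
Let $\Gamma$ be a Schottky group, and let $V\subseteq Y'_z(\Gamma)$ be open and nonempty. Then $\Gamma$ has an extension $\Gamma_2$ with $Y_z(\Gamma_2)\subseteq V$.
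\end{proposition}

\begin{proof}
We may assume that $V$ is a ball with $\mu(\overline V\mminus V)=0$. Fix a compact set $L\subseteq V$ with $\mu(L)>0$, and a compact neighborhood $L'$ of $L$ in $V$. By Lemma~\ref{thin} we may replace $\Gamma$ by an extension such that the compact set $E:=Y\mminus V$ satisfies
\[
\mu(E)<\kappa^{-10}\mu(L).
\]
We may assume that $E\neq\emptyset$. Let $E_r$ be the $r$-neighborhood of $E$. We claim that the following statements hold for all sufficiently small $r>0$.
\begin{enumerate}[(a)]
\item For $x\in E$, the $\Gamma$-translates of $B(x,r)$ are pairwise disjoint.
\item $\mu(E_r)<\kappa^{-10}\mu(L)$ and $E_r\cap\Gamma L'=\emptyset$.
\item $B(y,288r)\subseteq L'$ for all $y\in L$, and $r<1/144$.
\item If $\xi\in E$, $\eta\in B(\xi,r)$, $\gamma\in\Gamma$ and $\gamma\eta\in E_r$, then $j(\gamma,\xi)$ and $j(\gamma,\eta)$ lie in $(\frac12,2)$.
\end{enumerate}
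Statement (c) is clear, and (a) holds because $\Gamma$ acts freely and properly discontinuously on $\Omega\supseteq E$. For (b), note that $\mu(E_r)\to\mu(E)$, and that $\Gamma L'$ is closed in $\Omega$ and misses $E$ by Lemma~\ref{basic}(ii). In (d), only finitely many $\gamma$ can occur for small $r$. If (d) failed along a sequence $r\to0$, we could pass to a limit with $\gamma$ fixed. This would give $\xi_0\in E$ with $\gamma\xi_0\in E$ and $j(\gamma,\xi_0)\ne1$, contrary to Lemma~\ref{basic}(ii).

Fix such an $r$. Choose a maximal family $x_1,\dots,x_m\in E$ such that all the sets $\gamma B(x_i,r)$ are pairwise disjoint. By (b),
\[
m\le\frac{\mu(E_r)}{\nu(r)}<\frac{\mu(L)}{\kappa^{10}\nu(r)}\le\frac{\mu(L)}{\nu(576r)}.
\]
Hence $L$ contains a $576r$-separated family $y_1,\dots,y_m$. Choose $s_i$ with data $(x_i,y_i,12r)$, and put
\[
U_{s_i}:=B(x_i,r),\qquad U_{s_i^{-1}}:=B(y_i,288r).
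\]
The $\Gamma$-translates of these $2m$ balls are pairwise disjoint, by the choice of the points, by (b) and (c), and by Lemma~\ref{basic}(ii). By Lemma~\ref{estimates}, $s_i$ maps the complement of $U_{s_i}$ into the closed ball of radius $144r$ about $y_i$. Likewise, $s_i^{-1}$ maps the complement of $U_{s_i^{-1}}$ into the closed ball of radius $r/2$ about $x_i$. So Lemma~\ref{combine} gives an extension $\Gamma_2$.

Let $\xi\in E$. By (a) and maximality there are $\eta\in B(\xi,r)$, $\gamma\in\Gamma$ and $i$ with $\gamma\eta\in B(x_i,r)$. From (d) and \eqref{conformal} we get $\delta(\gamma\xi,x_i)<5r$. Lemma~\ref{estimates} now yields
\[
j(s_i\gamma,\xi)=j(s_i,\gamma\xi)\,j(\gamma,\xi)>\frac{12r}{5r+144r^2}\cdot\frac12>1.
\]
Thus $Y_z(\Gamma_2)\subseteq Y_z(\Gamma)\mminus E\subseteq V$.
\end{proof}

\begin{lemma}\label{separate}
Let $\Gamma$ be a Schottky group, and let $W\subseteq D$ be open and nonempty. Then $\Gamma$ has an extension $\Gamma_2\ne\Gamma$ such that $W\not\subseteq\K_\xi(\Gamma_2)$ for all $\xi\in\partial D$.
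\end{lemma}

\begin{proof}
Pick $z\in W$. The set $Y'_z(\Gamma)$ is a nonempty open proper subset of the connected space $\partial D$. So it has a boundary point $\xi_0$, which lies in $Y_z(\Gamma)\mminus Y'_z(\Gamma)$. There is $\gamma\ne\id$ in $\Gamma$ with $\height_{\xi_0}(\gamma z)=\height_{\xi_0}(z)$, and $\gamma\xi_0\ne\xi_0$ because $\xi_0\in\Omega$. Move $z$ slightly away from $\xi_0$ along the geodesic joining them, to a point $w\in W$. By \eqref{mono}, $\xi_0\notin Y_w(\Gamma)$.

Therefore the open set $V:=Y'_z(\Gamma)\mminus Y_w(\Gamma)$ is nonempty. Proposition~\ref{shrink} gives an extension $\Gamma_2$ with $Y_z(\Gamma_2)\subseteq V$, and $\Gamma_2\ne\Gamma$ because $\xi_0\notin V$. Since $Y_w(\Gamma_2)\subseteq Y_w(\Gamma)$, the sets $Y_z(\Gamma_2)$ and $Y_w(\Gamma_2)$ are disjoint. This means that no $\K_\xi(\Gamma_2)$ contains both $z$ and $w$.
\end{proof}

\begin{theorem}\label{nonexist}
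For every rank one symmetric space $D$ of noncompact type there is a discrete free subgroup $\Gamma$ of $G$, of infinite rank, such that $\K_\xi(\Gamma)$ has empty interior for every $\xi\in\partial D$. In particular, $\Gamma\backslash D$ is noncompact, and no conjugate of $\Gamma$ is of type {\rm(F)} or has an isometric fundamental region.
\end{theorem}

\begin{proof}
Let $W_1,W_2,\dots$ be a basis of nonempty open subsets of $D$, and let $\Gamma_0$ be a Schottky group of rank two. Let $\Gamma_k$ be the extension of $\Gamma_{k-1}$ which Lemma~\ref{separate} provides for $W_k$. The union $\Gamma$ of the $\Gamma_k$ is free of infinite rank. As $\K_\xi(\Gamma)\subseteq\K_\xi(\Gamma_k)$, no set $\K_\xi(\Gamma)$ contains any $W_k$.

Assume that $\Gamma$ is not discrete, and let $\gamma_n\to\id$ in $\Gamma\mminus\{\id\}$. Let $h\in\Gamma_0\mminus\{\id\}$. The elements $\gamma_n$ and $h\gamma_nh^{-1}$ lie in a common discrete group $\Gamma_k$, and both tend to $\id$. By the Margulis lemma \cite[\S8]{BGS}, for large $n$ they generate a virtually nilpotent group. This group is free, hence cyclic. So the two elements have the same axis. Thus $h$ preserves the axis of $\gamma_n$, which must then be the axis of $h$. This cannot hold for two elements $h$ with different axes. Hence $\Gamma$ is discrete.

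A cocompact group is finitely generated, so $\Gamma\backslash D$ is noncompact. The group $\Gamma$ fixes no boundary point, because $\Gamma_0$ fixes none. The remaining assertions follow from Theorem~\ref{main}.
\end{proof}

\subsection{A finitely generated example}

Let $D$ be real hyperbolic $3$-space. Let $\Delta\backslash D$ be a closed orientable hyperbolic manifold which fibers over the circle, and let $\Sigma\lhd\Delta$ be the fundamental group of the fiber. The homotopy class of the fibration determines a geodesic lamination in $\Delta\backslash D$, its canonical maximal stretch lamination. We use two results about it.
\begin{itemize}
\item If $\xi$ is not horospherical for $\Sigma$, then the image in $\Delta\backslash D$ of a ray ending in $\xi$ accumulates only on this lamination (Farre, Landesberg and Minsky \cite[Sections~1--3]{FLM}).
\item There are such fibered manifolds for which the lamination is a finite union of closed geodesics (Rudd \cite{Rudd}).
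\end{itemize}

\begin{proposition}\label{surface}
There is a discrete group of isometries of real hyperbolic $3$-space, isomorphic to the fundamental group of a closed surface, which is not of type {\rm(F)} at any boundary point.
\end{proposition}

\begin{proof}
Take one of Rudd's manifolds, and let $\Gamma$ be the kernel of $\Sigma\to H_1(\Sigma;\Z/2)$. It is normal in $\Delta$ and is a proper subgroup of finite index in $\Sigma$. Assume that $\Gamma$ is of type (F) at some point, which we take to be $\infty$. Then $\Gamma_\infty$ contains no loxodromic element, so $\Sigma_\infty$ is trivial. Moreover, heights are bounded on each $\Sigma$-orbit.

By the two results above, the image of a vertical ray eventually stays in a small tubular neighborhood of one simple closed geodesic. Hence $\infty$ is fixed by a loxodromic element $\tau\in\Delta$. Passing to a power, we may assume that $\tau$ increases heights and acts trivially on $\Sigma/\Gamma$ by conjugation.

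Let $z$ lie on the axis of $\tau$, so that $\tau^{-1}z$ is vertically below $z$. For each $\gamma\in\Sigma\mminus\Gamma$, \eqref{mono} gives
\[
\frac{\height(\tau\gamma\tau^{-1}z)}{\height(z)}=\frac{\height(\gamma\tau^{-1}z)}{\height(\tau^{-1}z)}>\frac{\height(\gamma z)}{\height(z)}.
\]
Since $\tau\gamma\tau^{-1}\in\Gamma\gamma$, the orbit $\Gamma\gamma z$ has no highest point. This is a contradiction.
\end{proof}

\section{Ford domains in the literature}\label{sec_lit}

\subsection{Real hyperbolic spaces}
Beardon and Nicholls \cite{BN}, and Nicholls \cite{Ni84} in arbitrary dimension, treat Ford and Dirichlet regions by a single construction. It also yields fundamental regions based at limit points, and they relate it to Garnett points. The points at which $\Gamma$ is of type (F) form the \emph{Dirichlet set} of \cite{NW}; in \cite{DPS} they are called \emph{universal Dirichlet points}. In real hyperbolic spaces the Ford set is geodesically convex. We regard the equivalence of (i) and (ii) in Theorem~\ref{main} as essentially known in this case, and likewise Proposition~\ref{ae} (see \cite{Sullivan}).

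Convex fundamental regions which are not locally finite are studied in \cite{NZ}. Propositions~\ref{locfin} and~\ref{example} show that this phenomenon occurs for Ford sets, and that it is exactly what type (O) excludes.

Examples of points which are neither horospherical nor of type (F) are given in \cite{Ni80,NW,Haas}. Rays in infinite cyclic covers, on which Proposition~\ref{surface} rests, are analyzed in \cite{DPS,FLM}. We know of no earlier result in the direction of Theorem~\ref{nonexist}, even for the hyperbolic plane.

\subsection{The other rank one spaces}
Here the most general earlier existence result known to us is \cite[Theorem~3.18]{Pohl}, which subsumes the theorem of Kamiya for complex hyperbolic spaces. The use of highest points to obtain disjointness and covering in Theorem~\ref{main} is the classical one, as in \cite{Pohl}. The connectedness results \cite[Corollary~3.23 and Proposition~4.38]{Pohl} rely on geodesic convexity and on a bound for the radii of the isometric spheres, respectively. Lemma~\ref{arc} and Proposition~\ref{shape} need neither. We do not know whether finitely generated groups as in Proposition~\ref{surface} exist in these spaces.

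\end{document}
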